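\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Htwo}{\mathcal{H}_2}
\newcommand{\Hinf}{\mathcal{H}_\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\LARGE\bf Positive Model Reduction of Directed Networks\\ at the Optimal Exponential Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the approximation of a linear directed network system by a small network whose edge weights, input gains and output gains are all nonnegative. First, the trajectories of a positive semistable system are approximated, with exponential accuracy, by nonnegative combinations of the states of a fixed directed path. It follows that a weakly connected network with $q$ outputs has a reduced network of accuracy $\eps$ with $O(qK^2\log\kappa\,\log(K\kappa/\eps))$ vertices in addition to its leaders. Here $\kappa$ is a ratio of time scales, and $K$ is a smoothness constant that equals one for undirected graphs. A matching lower bound is proved for all positive reduced models when $\eps$ is small. The reduced network is computed from Gramians by convex quadratic programming. With $O(qk^2)$ vertices, up to logarithmic factors, its error exceeds that of the best positive model of order $k$ by at most $\eps$. This comparison includes every clustering into $k$ cells. Finally, an example exhibits an exponential gap in order between the new method and clustering-based projection.
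\end{abstract}

\section{Introduction}

Consensus protocols, first-order reaction networks and Markov chains are linear dynamics on directed graphs. Their variables are often concentrations, masses or probabilities. A reduced model of such a system should again be a network, and it should be \emph{positive}, so that nonnegative inputs produce nonnegative states and outputs. The central problem is to minimize the $\Htwo$ or $\Hinf$ error under structural constraints of this kind \cite{survey}.

Without the constraints, very accurate reduction is possible. For a stable symmetric system with one input and condition number $\kappa$, the Hankel singular values decay like $\exp(-cr/\log\kappa)$, whatever the original dimension \cite{BT}. Balanced truncation exploits this decay, but it does not respect signs. Restoring the signs can be expensive, since a minimal positive realization may be far larger than the McMillan degree \cite{BF}. Positivity-preserving methods use diagonal Gramians \cite{RV} or iterative matrix inequalities \cite{LLWD}, and they do not guarantee a comparable decay of the error.

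For networks, the main tool has been graph clustering \cite{Ishizaki,Jongsma}. Cheng and Scherpen \cite{CS} extended it to all weakly connected digraphs. They characterized the clusterings with a finite $\Htwo$ error and selected one by means of pseudo Gramians, without a guarantee that the error is small. Later work optimizes the weights of a given clustering \cite{SA} or coarsens the graph sequentially with error certificates \cite{LZ}. For reversible Markov chains, \cite{FL} bounds the error of a structure-preserving compression by a Nystr\"om error. Finding the best clustering is listed as an open question in \cite{CST}. To our knowledge, it has also remained unknown whether positive reduced networks can converge exponentially, and whether any tractable method can compete with the best positive model of a given order.

This paper answers the last two questions affirmatively. The contributions are the following.
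\begin{enumerate}
\item A network with $q$ outputs has a positive reduced network with $O(qK^2\log\kappa\,\log(K\kappa/\eps))$ vertices besides its leaders, whose normalized $\Htwo$ and $\Hinf$ errors are at most $\eps$ (Theorem~\ref{thm:apriori}). The parameters $K$ and $\kappa$ are defined for every digraph, and the number of original vertices does not appear.
\item For every network and every $k$, a convex program produces a reduced network with $O(qk^2\log^2(k\kappa/\eps))$ vertices besides its leaders, whose error is at most that of the best positive system of order $k$, plus $\eps$ (Theorem~\ref{thm:compete}). The constant $K$ plays no role here.
\item For small $\eps$ and $\kappa\ge K^4$, the first bound is optimal simultaneously in $q$, $K$, $\kappa$ and $\eps$, among all positive reduced models (Theorem~\ref{thm:lower}).
\end{enumerate}

The upper bounds rest on an approximation theorem for positive systems (Theorem~\ref{thm:path}). Its closest predecessor is the exact representation of reversible Markov chains by pure-birth chains \cite{Fill}, which relies on \cite{MW}. That representation uses the eigenvalues as rates and does not lower the dimension. The usual approximations by Erlang mixtures have algebraic error bounds \cite{Sanguesa}, and rational approximations of the exponential that preserve positivity unconditionally have order at most one \cite{BC}. We avoid these limits by a nonlinear splitting of trajectories. The splitting is inspired by the common-minorant argument for analytic positive semigroups \cite{MR} and by Bernoulli part extraction in local limit theory \cite{McD}. The lower bound rests on a refinement of the Aldous--Shepp inequality \cite{AS} that can be summed over time scales.

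Section~\ref{sec:path} proves the approximation theorem. Section~\ref{sec:net} introduces the network model and the reduced networks. Section~\ref{sec:red} contains the three main results and the algorithm. Examples are given in Section~\ref{sec:ex}, and Section~\ref{sec:concl} concludes.

\textit{Notation:} Inequalities and absolute values of vectors and matrices are entrywise. The vector of ones is $\one$, and $\mathbf e_i$ is the $i$-th unit vector. A Z-matrix is a real square matrix with nonpositive off-diagonal entries; for standard facts on Z- and M-matrices, see \cite{BP}. A norm is \emph{monotone} if $|x|\le|y|$ implies $\|x\|\le\|y\|$. Its dual norm $\|\cdot\|_*$ is then monotone too. We write $\pi_j(x)=e^{-x}x^j/j!$ for the Poisson weights. The letters $C$ and $c$ denote positive absolute constants that may change between occurrences. Systems are identified with their transfer matrices.

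\section{Path Approximation of Positive Semistable Systems}\label{sec:path}

This section does not involve the network model. Consider
\[
\dot x=-Ax+Fu,\qquad y=Hx,
\]
and let $T(t)=e^{-At}$. The system is \emph{positive} if $A$ is a Z-matrix and $F,H\ge0$; in that case $T(t)\ge0$. It is \emph{semistable} if $J=\lim_{t\to\infty}T(t)$ exists.

\begin{defn}\label{def:type}
Let $A$ be a Z-matrix for which $J$ exists, and let $K\ge1$ and $\kappa:=\Lambda\tau\ge2$. We say that $A$ is of \textbf{type} $(K,\Lambda,\tau)$ in a monotone norm if, for all $t>0$,
\[
\max_iA_{ii}\le\Lambda,\qquad \|T(t)\|\le1,\qquad \|AT(t)\|\le K/t,\qquad \|T(\tau)-J\|\le1/e .
\]
\end{defn}

Since $T(j\tau)-J=(T(\tau)-J)^j$ for $j\ge1$, these conditions imply
\begin{equation}\label{eq:decay}
\|T(t)-J\|\le 6e^{-t/\tau}.
\end{equation}

\begin{defn}\label{def:path}
The \textbf{path} with parameters $(\Lambda,N,L)$ has length $\ell=(L+1)N$ and rates $\mu_1\ge\dots\ge\mu_\ell$, among which each number $2^{1-k}\Lambda$, $0\le k\le L$, occurs $N$ times. Its \textbf{basis functions} solve
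\[
\dot\rho_1=-\mu_1\rho_1,\qquad \dot\rho_j=\mu_{j-1}\rho_{j-1}-\mu_j\rho_j\quad(2\le j\le\ell),\qquad \dot\rho_\infty=\mu_\ell\rho_\ell ,
\]
with $\rho_1(0)=1$ and all other initial values zero. Their nonnegative combinations form the cone $\cC$.
\end{defn}

The basis functions sum to one. The coefficient of $\rho_\infty$ in an element of $\cC$ is the limit of that element at infinity. Our aim is to approximate $T(t)g$, for $g\ge0$, by a function with entries in $\cC$. The first lemma is a form of Cumani's canonical representation \cite{Cumani}.

\begin{lem}\label{lem:cone}
If $\mu$ is a rate of the path and $0\le j<N$, then $\pi_j(\mu t)$ and $1-\sum_{i\le j}\pi_i(\mu t)$ belong to $\cC$.
\end{lem}
\begin{proof}
For a nonempty set $S\subseteq\{1,\dots,\ell\}$, let $\varphi_S(s)=\prod_{i\in S}\mu_i/(s+\mu_i)$. Write $\varphi_l$ when $S=\{1,\dots,l\}$. If $i\notin S$ and $i<l=\max S$, then
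\[
\varphi_S=\frac{\mu_l}{\mu_i}\,\varphi_{(S\cup\{i\})\setminus\{l\}}+\Big(1-\frac{\mu_l}{\mu_i}\Big)\varphi_{S\cup\{i\}} .
\]
By induction on $\max S-|S|$, every $\varphi_S$ is a convex combination of $\varphi_1,\dots,\varphi_\ell$. Now $\varphi_l$ is the Laplace transform of $\mu_l\rho_l$, and $\varphi_l/s$ is that of $\rho_{l+1}+\dots+\rho_\ell+\rho_\infty$. The two functions in the statement have transforms $\varphi_S/\mu$ and $\varphi_S/s$ for a suitable $S$.
\end{proof}

In the remainder of this section, $A$ is of type $(K,\Lambda,\tau)$, and
\[
\eta=10^{-4},\qquad \theta=\eta^2/256,\qquad c_0=\frac{\theta}{8\log(18/\theta)} .
\]
The next lemma is the main step. Up to an exponentially small error, $T(t_0)g$ is the image of a \emph{nonnegative} vector under a high power of a resolvent.

\begin{lem}\label{lem:smooth}
Let $m\ge2$ be even, $t_0>0$ and $\sigma=c_0t_0/(Km)$. For every $g\ge0$ there is a vector $a\ge0$ such that
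\[
\|a\|\le2^m\|g\|,\qquad \|T(t_0)g-(I+\sigma A)^{-m}a\|\le\eta^m\|g\| .
\]
\end{lem}
\begin{proof}
Put $t_1=t_0/(2m)$ and $d=\sigma\log(18/\theta)$, so that $2d=\theta t_1/(2K)$. Let $\xi\in[0,2d]$ be the sum of two independent random variables. The first is exponential with mean $\sigma$, conditioned to lie in $[0,d]$. The second equals $d$ with probability $\theta/(1+\theta)$ and is zero otherwise. The matrix $B=\mathbb E\,T(\xi)$ is nonnegative, commutes with $T(t)$, and has norm at most one. Direct integration gives
\begin{equation}\label{eq:B}
B=Z^{-1}(I+\sigma A)^{-1}\big(I-\tfrac{\theta}{18}T(d)\big)\big(I+\theta T(d)\big),\qquad Z=(1-\tfrac{\theta}{18})(1+\theta)\ge1 .
\end{equation}

\textit{Splitting.} For $x\ge0$, let $x'$ be the entrywise minimum of $T(t_1-s)x$ over $0\le s\le2d$. For each such $s$,
\[
0\le T(t_1-s)x-x'\le w:=\int_{t_1-2d}^{t_1}|AT(t)x|\dd t,\qquad \|w\|\le\frac{2dK}{t_1-2d}\|x\|\le\theta\|x\| .
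\]
Setting $x''=\mathbb E\big[T(\xi)(T(t_1-\xi)x-x')\big]$, we obtain
\begin{equation}\label{eq:split}
T(t_1)x=Bx'+x'',\qquad x',x''\ge0,\qquad \|x'\|\le\|x\|,\qquad \|x''\|\le\theta\|x\| .
\end{equation}

\textit{Iteration.} Apply \eqref{eq:split} repeatedly to all the pieces it produces. Induction on $i$ gives $T(it_1)g=\sum_{j=0}^iB^ja_{ij}$ with $a_{ij}\ge0$ and $\|a_{ij}\|\le\binom ij\theta^{i-j}\|g\|$. Take $i=2m$ and $a'=\sum_{j\ge m}B^{j-m}a_{2m,j}\ge0$. Then
\begin{equation}\label{eq:iter}
\|a'\|\le(1+\theta)^{2m}\|g\|\le2^m\|g\|,\qquad \|T(t_0)g-B^ma'\|\le(4\theta)^m\|g\| .
\end{equation}

\textit{Removal of the signs.} Write $(1+x)^m(1-x/18)^m=\sum_kb_kx^k$, with $b_{-1}=0$. Logarithmic differentiation yields
\[
18(k+1)b_{k+1}=17(m-k)b_k-(2m-k+1)b_{k-1} .
\]
If $k+1\le m/2$ and $0\le b_{k-1}\le2b_k$, the right side is at least $9mb_k/2$, and hence $b_{k+1}\ge b_k/2$. Since $b_0=1$, it follows that $b_k>0$ for $k\le m/2$. Define
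\[
a=Z^{-m}\sum_{k\le m/2}b_k\theta^kT(kd)a'\ge0 .
\]
We have $\sum_k|b_k|x^k\le(1+x)^{2m}$ for $x\ge0$. Therefore $\|a\|\le(1+\theta)^{4m}\|g\|\le2^m\|g\|$ and $\sum_{k>m/2}|b_k|\theta^k\le4^m\theta^{m/2}$. By \eqref{eq:B}, \eqref{eq:iter} and $\|(I+\sigma A)^{-1}\|\le1$, the error is at most $\big((4\theta)^m+(8\sqrt\theta)^m\big)\|g\|\le\eta^m\|g\|$.
\end{proof}

The resolvent power is an average over a gamma density:
\[
(I+\sigma A)^{-m}=\int_0^\infty\gamma(s)T(s)\dd s,\qquad \gamma(s)=\frac{s^{m-1}e^{-s/\sigma}}{\sigma^m(m-1)!} .
\]
We set $\gamma(s)=0$ for $s<0$. The following scalar lemma replaces the reflected density by a nonnegative combination of Poisson weights.

\begin{lem}\label{lem:scalar}
Let $m\ge2$, $\sigma,\mu>0$, $\Delta=\eta m\sigma$, $u>\Delta$ and $\mu\Delta^2\ge4mu$. There are numbers $d_j(u)\ge0$, piecewise continuous in $u$ and zero for $j>\mu u$, such that
\[
\sup_{t\ge0}\Big|\gamma(u-t)-\sum_jd_j(u)\pi_j(\mu t)\Big|\le e\mu u\,\gamma(\Delta) .
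\]
\end{lem}
\begin{proof}
Let $P(z)$ be the entire function that agrees with $\gamma(u-z)$ for real $z\le u$, and expand $P(z)=\sum_j\alpha_j\pi_j(\mu z)$. With $\nu=\mu+1/\sigma$ and $\xi=\nu u$,
\[
e^{\mu z}P(z)=P(0)\,e^{\nu z}(1-\nu z/\xi)^{m-1} .
\]
Thus $\alpha_j$ has the sign of $b_j$, the $j$-th derivative of $e^x(1-x/\xi)^{m-1}$ at zero. These derivatives satisfy $b_0=1$ and the Charlier recurrence
\[
\xi b_{j+1}=(\xi-m+1+j)b_j-jb_{j-1} .
\]
Suppose that $b_j>0$, that $jb_{j-1}\le\sqrt{j\xi}\,b_j$, and that $\sqrt\xi-\sqrt{j+1}\ge\sqrt m$. The recurrence then gives $\xi b_{j+1}\ge\sqrt{(j+1)\xi}\,b_j$, which is the first two hypotheses for $j+1$. Hence $b_j>0$ whenever $\sqrt j\le\sqrt\xi-\sqrt m$. Put $y=u-\Delta$. Since $\nu\Delta^2\ge4mu$,
\[
0<\mu y\le\xi-\nu\Delta\le\xi-2\sqrt{m\xi} .
\]
It follows that $\alpha_j>0$ for $j\le\mu y$. Let $d_j(u)=\alpha_j$ for these $j$, and let $d_j(u)=0$ otherwise.

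Next let $y'=y+1/\mu$. As $\mu\Delta\ge4m$, we have $u-y'\ge\Delta/2$, and so $(u-y')^2\ge mu/\nu$. For $z=y'e^{\mathrm i\phi}$ we have $|u-z|^2=(u-y')^2+2uy'(1-\cos\phi)$. Consequently,
\[
|u-z|^{m-1}\le(u-y')^{m-1}e^{\nu y'(1-\cos\phi)} ,
\]
and $|e^{\mu z}P(z)|$ attains its maximum over $|z|=y'$ at $z=y'$. Cauchy's estimate gives $|\alpha_j|\pi_j(\mu y')\le P(y')\le\gamma(\Delta)$, because $\gamma$ increases on $[0,\Delta]$. Therefore
\begin{equation}\label{eq:abs}
\sum_j|\alpha_j|\pi_j(\mu y)\le e\gamma(\Delta)\sum_j(y/y')^j=e\mu y'\gamma(\Delta)\le e\mu u\,\gamma(\Delta) .
\end{equation}
If $t\le y$, the error consists of the terms with $j>\mu y$. For these, $\pi_j(\mu t)\le\pi_j(\mu y)$, so \eqref{eq:abs} applies. If $t\ge y$, the same inequality holds for the retained terms, while $\gamma(u-t)\le\gamma(\Delta)$. In this case both the function and its approximation lie between zero and the asserted bound.
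\end{proof}

Together, the two lemmas handle one time scale.

\begin{lem}\label{lem:window}
There is an absolute constant $m_0$ with the following property. Let $m\ge\max\{m_0,\log K\}$ be even, and let $M=\lceil36K^2m/(\eta c_0)^2\rceil$. For all $\mu>0$ and $g\ge0$ there is a function $X(t)=\sum_{j\le9M}\pi_j(\mu t)x_j$ with $x_j\ge0$ such that
\[
\|X(t)\|\le2^{m+1}\|g\|\quad(t\ge0),\qquad \|X(t)-T(t)g\|\le e^{-2m}\|g\|\quad(M\le\mu t\le8M) .
\]
\end{lem}
\begin{proof}
Let $\|g\|=1$ and $t_0=M/\mu$, and take $\sigma$ and $a$ from Lemma~\ref{lem:smooth}. Define
\[
Y(t)=\int_{t_0}^{9t_0}\gamma(u-t)\,T(u-t_0)a\dd u ,
\]
so that $\|Y(t)\|\le2^m$ for all $t$. For $t\in[t_0,8t_0]$, the same integral over $[t_0,\infty)$ equals $T(t-t_0)(I+\sigma A)^{-m}a$. Chernoff's bound gives $\int_{t_0}^\infty\gamma\le2^me^{-t_0/(2\sigma)}$. Hence, for these $t$,
\[
\|Y(t)-T(t)g\|\le\eta^m+4^me^{-Km/(2c_0)}\le2e^{-3m} .
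\]
Here $\Delta=\eta c_0t_0/K$, and the choice of $M$ ensures that Lemma~\ref{lem:scalar} applies for all $u\in[t_0,9t_0]$. Put $x_j=\int_{t_0}^{9t_0}d_j(u)T(u-t_0)a\dd u\ge0$. Since $\gamma(\Delta)\le(e\eta)^m/(\eta\sigma)$ and $2e\eta\le e^{-7}$, we obtain for all $t\ge0$
\[
\|X(t)-Y(t)\|\le72e\,M\,\frac{t_0}{\eta\sigma}\,(2e\eta)^m\le CK^3m^2e^{-7m}\le e^{-3m},
\]
provided that $m_0$ is large enough. Both claims follow.
\end{proof}

It remains to join the time scales without leaving the cone.

\begin{thm}\label{thm:path}
There is an absolute constant $C_0$ such that the following holds. Let $A$ be of type $(K,\Lambda,\tau)$, let $0<\eps\le1$, and take the path with parameters $(\Lambda,N,L)$, where
\[
N\ge C_0K^2\log(K\kappa/\eps),\qquad L\ge\log_2\kappa+2 .
\]
For every $g\ge0$ there are vectors $v_1,\dots,v_\ell\ge0$ such that the error
\[
E(t)=T(t)g-\sum_{j=1}^\ell\rho_j(t)v_j-\rho_\infty(t)Jg
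\]
satisfies $\sup_{t\ge0}\|E(t)\|\le\eps\|g\|$ and $\Lambda\int_0^\infty\|E(t)\|\dd t\le\eps\|g\|$.
\end{thm}
\begin{proof}
Let $\|g\|=1$. Let $m$ be the least even integer above $2\log(K\kappa/\eps)+m_1$, where $m_1\ge m_0$ is a large absolute constant. Take $M$ from Lemma~\ref{lem:window}, and choose $C_0$ so that $N\ge22M$. Put $k_1=\lceil\log_2\kappa\rceil$ and $\nu_k=2^{-k}\Lambda$ for $0\le k\le k_1$. Then $1/(2\tau)<\nu_{k_1}\le1/\tau$.

\textit{Local approximations.} For $k\ge1$, let $X_k$ be given by Lemma~\ref{lem:window} with $\mu=\nu_k$. Call the set $\{t:M\le\nu_kt\le8M\}$ the $k$-th window. The zeroth window is $\{t:\Lambda t\le8M\}$, and we let
\[
X_0(t)=\sum_{j\le13M}\pi_j(\Lambda t)(I-A/\Lambda)^jg .
\]
Since $I-A/\Lambda\ge0$ and the full series equals $T(t)g$, we have $0\le X_0(t)\le T(t)g$. Moreover, $T(t)g-X_0(t)\le2^{-13M}e^{\Lambda t}T(2t)g$, which has norm at most $e^{-M}$ in the zeroth window. Thus $X_0$ obeys the same two estimates as the other $X_k$.

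\textit{Partition of unity.} Let $Q_k(t)=\sum_{j<2M}\pi_j(\nu_kt/2)$, $Q_{-1}=0$ and $\omega_k=Q_k-Q_{k-1}$. Binomial thinning of a Poisson variable gives
\[
\omega_k(t)=\sum_jw_{kj}\pi_j(\nu_kt),\qquad w_{kj}=\Pr\{\mathrm{Bin}(j,\tfrac12)<2M\},
\]
except that $w_{kj}=0$ when $k\ge1$ and $j<2M$. Let $\tilde\omega_k$ be the part of this sum with $j\le8M$. Hoeffding's inequality gives $0\le\omega_k-\tilde\omega_k\le e^{-M}$. Chernoff's bounds give
\[
\Pr\{\mathrm{Poi}(4M)\le2M\}\le e^{-M/3},\qquad \Pr\{\mathrm{Poi}(M)\ge2M\}\le e^{-M/3} .
\]
Hence $\omega_k\le e^{-M/3}$ outside the $k$-th window, and $1-Q_{k_1}(t)\le e^{-M/3}$ when $\nu_{k_1}t\le2M$. Define
\[
X=\sum_{k=0}^{k_1}\tilde\omega_kX_k+(1-Q_{k_1})Jg .
\]
The product $\pi_i(\nu_kt)\pi_j(\nu_kt)$ is a positive multiple of $\pi_{i+j}(2\nu_kt)$, and here $i+j\le21M$. The numbers $2\nu_k$ and $\nu_{k_1}/2$ are rates of the path. By Lemma~\ref{lem:cone}, the entries of $X$ lie in $\cC$. Since $X(t)\to Jg$, the function $X$ has the required form.

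\textit{Error.} We have
\[
E=\sum_k\omega_k(Tg-X_k)+\sum_k(\omega_k-\tilde\omega_k)X_k+(1-Q_{k_1})(T-J)g .
\]
The estimates above and \eqref{eq:decay} yield, for all $t\ge0$,
\[
\|E(t)\|\le e^{-2m}+(k_1+2)2^{m+3}e^{-M/3}\le2e^{-2m}\le\eps .
\]
Chernoff's bound also gives $Q_{k_1}(t)\le4^Me^{-t/(8\tau)}$, so that
\[
\|E(t)\|\le2^{m+3}Q_{k_1}(t)+6e^{-t/\tau}\le e^{2M-t/(8\tau)} .
\]
Use the first estimate for $t\le24M\tau$ and the second afterwards. This gives $\Lambda\int_0^\infty\|E\|\le56M\kappa e^{-2m}$, which is at most $\eps$ if $m_1$ is large enough.
\end{proof}

\begin{rem}
The path depends on $A$ only through its type, and no eigenvalues are needed. The factor $K^2$ has a simple origin. Lemma~\ref{lem:smooth} extracts $m$ independent time shifts of size about $t_0/(Km)$. Together they blur time by about $t_0/(K\sqrt m)$, and a path needs about $K^2m$ vertices to resolve that width.
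\end{rem}

\section{Directed Network Systems \& Reduced Networks}\label{sec:net}

\subsection{Directed Network Systems}

We use the model of \cite{CS},
\begin{equation}\label{eq:sys}
\Sigma:\quad \dot x=-\cL x+Fu,\qquad y=Hx .
\end{equation}
Here $\cL\in\mathbb R^{n\times n}$ is the Laplacian of a weakly connected weighted digraph. Thus $\cL$ is a Z-matrix with $\cL\one=0$, and $-\cL_{ij}$ is the weight of the edge from $j$ to $i$. The matrix $F$ has columns $f_1,\dots,f_p$, and $H$ has nonzero rows $h_1^\top,\dots,h_q^\top$. Unless stated otherwise, $F,H\ge0$.

A \emph{leading strongly connected component} (LSCC) is a strongly connected component that receives no edge from outside. If there are $n_c$ of them, then
\[
J=\lim_{t\to\infty}e^{-\cL t}=UV^\top,\qquad U,V\in\mathbb R^{n\times n_c},\quad U,V\ge0,\quad U\one=\one .
\]
The columns of $V$ are the stationary distributions of the LSCCs, and $V^\top x(0)$ lists their consensus values.

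Given a monotone norm, errors are measured against the size of the input and output matrices,
\[
\beta=\Big(\sum_{i=1}^q\|h_i\|_*^2\Big)^{1/2}\Big(\sum_{a=1}^p\|f_a\|^2\Big)^{1/2} .
\]
For the Euclidean norm, $\beta=\|H\|_F\|F\|_F$.

\subsection{The Type of a Network}

Every Laplacian has a type in the maximum norm. Indeed, $e^{-\cL t}$ is a stochastic matrix, and $\cL e^{-\cL t}$ decays exponentially. One can take $\Lambda$ to be the largest weighted in-degree and $\tau$ to be the time needed to approach consensus.

In weighted Euclidean norms, $K$ is controlled by the lengths of cycles. This is the familiar link between cycle decompositions and sector conditions \cite{Mathieu}.

\begin{lem}\label{lem:cycle}
Let $W$ be a positive diagonal matrix, let $\|x\|^2=x^\top Wx$, and let $k\ge2$. Suppose that $WA$ is a principal submatrix of a nonnegative combination of Laplacians of directed cycles of length at most $k$. Then $\|e^{-At}\|\le1$ and $\|Ae^{-At}\|\le k/(2t)$. The hypothesis holds with $k=n+1$ if $WA$ is an $n\times n$ Z-matrix with nonnegative row and column sums.
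\end{lem}
\begin{proof}
The Laplacian of a cycle of length $j\le k$ is normal. Its eigenvalues $1-e^{2\pi\mathrm ia/j}$ lie in the sector $|\arg z|\le\pi/2-\pi/k$. Hence $x^*WAx$ lies in this sector for every complex $x$, and $\|e^{-zA}\|\le1$ whenever $|\arg z|\le\pi/k$. Cauchy's estimate on the disc with center $t$ and radius $t\sin(\pi/k)\ge2t/k$ gives the second bound.

For the last assertion, add one row and one column so that all row and column sums vanish. The result is the Laplacian of a balanced digraph, whose edge weights form a circulation and therefore decompose into cycles.
\end{proof}

A connected undirected graph thus has $K=1$ and $\tau=1/\lambda_2(\cL)$ in the Euclidean norm. For a strongly connected digraph, one may take $W$ to be the balancing matrix of \cite{CS}.

\subsection{Reduced Networks}

Fix a path as in Definition~\ref{def:path}, and let $\alpha_i=h_i^\top\one>0$. The reduced network has one leader for each LSCC and one copy of the path for each output:
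\begin{equation}\label{eq:red}
\hat\Sigma:\quad\left\{
\begin{aligned}
\dot\zeta&=V^\top Fu,\\
\dot z_{ij}&=\mu_j(z_{i,j+1}-z_{ij})+\hat F_{ij}u,\qquad 1\le i\le q,\ \ 1\le j\le\ell,\\
\hat y_i&=\alpha_iz_{i1}.
\end{aligned}\right.
\end{equation}
Here $z_{i,\ell+1}$ stands for $\alpha_i^{-1}h_i^\top U\zeta$, which is a convex combination of the leaders. The row vectors $\hat F_{ij}$ are the design variables. We call them \emph{admissible} if they are nonnegative.

System \eqref{eq:red} is of the form \eqref{eq:sys}, with a Laplacian on $r=n_c+q\ell$ vertices. Its LSCCs are the $n_c$ leaders, which carry the original consensus values. For $n_c=1$ its graph is a rooted tree. For $n_c>1$, one unobserved vertex with an edge from every leader can be added to ensure weak connectedness.

The impulse response of \eqref{eq:red} from input $a$ to output $i$ is
\begin{equation}\label{eq:imp}
\sum_{j=1}^\ell\rho_j(t)\,\alpha_i(\hat F_{ij})_a+\rho_\infty(t)\,h_i^\top Jf_a .
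\end{equation}
As the admissible gains vary, \eqref{eq:imp} ranges over all elements of $\cC$ with limit $h_i^\top Jf_a$. In particular, $\Sigma-\hat\Sigma$ always lies in $\Htwo$ and in $\Hinf$.

\begin{prob}\label{prob}
Given $\Sigma$ and a path, minimize $\|\Sigma-\hat\Sigma\|_{\Htwo}$, or $\|\Sigma-\hat\Sigma\|_{\Hinf}$, over all admissible gains.
\end{prob}

The error is affine in the gains, so Problem~\ref{prob} is convex. The next section shows that little is lost by fixing the graph in advance.

\section{Model Reduction}\label{sec:red}

\subsection{A Priori Error Bound}

\begin{thm}\label{thm:apriori}
Let $\cL$ be of type $(K,\Lambda,\tau)$, and let $0<\eps\le1$. Take the path with parameters $(\Lambda,N,L)$, where $N=\lceil C_0K^2\log(K\kappa/\eps)\rceil$ and $L=\lceil\log_2\kappa\rceil+2$. Then
\begin{equation}\label{eq:order}
r\le n_c+C\,qK^2\log\kappa\,\log(K\kappa/\eps),
\end{equation}
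and there are admissible gains with
\[
\|\Sigma-\hat\Sigma\|_{\Htwo}\le\frac{\eps\beta}{\sqrt\Lambda},\qquad \|\Sigma-\hat\Sigma\|_{\Hinf}\le\frac{\eps\beta}{\Lambda} .
\]
Moreover, the input matrix of $\hat\Sigma$ can be taken as $\Phi F$, where $\Phi\in\mathbb R^{r\times n}$ is nonnegative and independent of $F$. With this choice, the error bounds hold for every real $F$.
\end{thm}
\begin{proof}
The matrix $\cL^\top$ is of the same type in the dual norm. Apply Theorem~\ref{thm:path} to $\cL^\top$ and $g=h_i$. This gives vectors $v_{ij}\ge0$ and an error $E_i(t)$. Let the rows of $\Phi$ be those of $V^\top$ together with the rows $v_{ij}^\top/\alpha_i$. By \eqref{eq:imp}, the impulse response of $\Sigma-\hat\Sigma$ has entries $E_i(t)^\top f_a$. Such an entry has supremum at most $\eps\|h_i\|_*\|f_a\|$ and $L^1$ norm at most $\eps\|h_i\|_*\|f_a\|/\Lambda$. Its $L^2$ norm is at most the geometric mean of these two bounds, and its $\Hinf$ norm is at most its $L^1$ norm. Summing squares over $i$ and $a$ completes the proof.
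\end{proof}

\begin{rem}
The matrix $\Phi$ also reduces initial states, through $z(0)=\Phi x(0)$. A signed $H$ is handled by splitting it into its positive and negative parts, which doubles $q$. Solving \eqref{eq:order} for $\eps$ gives the rate
\[
\eps\le K\kappa\exp\Big(-\frac{c\,(r-n_c)}{qK^2\log\kappa}\Big).
\]
For undirected graphs, the exponent has the same form as in the bounds for unconstrained reduction \cite{BT}.
\end{rem}

\subsection{Comparison with Optimal Positive Models}

Positive semistable systems with $k$ states include all clustering-based models with $k$ cells, for any positive vertex weights and any nonnegative edge weights. Optimization over this class is nonconvex. Nevertheless, one path can imitate all of its members.

\begin{thm}\label{thm:compete}
Let $\cL$ be of type $(K,\Lambda,\tau)$, let $k\ge1$, and let $0<\eps\le1$. There is a path, depending only on $k$, $\Lambda$, $\kappa$ and $\eps$, for which
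\[
r\le n_c+C\,qk^2\log(\kappa/\eps)\log(k\kappa/\eps)
\]
and the optimal values of Problem~\ref{prob} satisfy
\begin{align*}
\min\|\Sigma-\hat\Sigma\|_{\Htwo}&\le\inf_{\Sigma'}\|\Sigma-\Sigma'\|_{\Htwo}+\eps\beta/\sqrt\Lambda,\\
\min\|\Sigma-\hat\Sigma\|_{\Hinf}&\le\inf_{\Sigma'}\|\Sigma-\Sigma'\|_{\Hinf}+\eps\beta/\Lambda .
\end{align*}
The infima are taken over all positive semistable systems $\Sigma'$ with at most $k$ states.
\end{thm}
\begin{proof}
Rescale time so that $\Lambda=1$, and let $\|\cdot\|_\diamond$ be either system norm. Extend the monotone norm to complex vectors by $\|z\|=\|\,|z|\,\|$. This changes the norm of a real matrix by a factor of at most two, and $\|HXF\|_F\le\beta\|X\|$ for every matrix $X$.

From $0\le I-\cL\le e\cdot e^{-\cL}$ we get $\|\cL\|\le C$. Let $G(s)$ be the Laplace transform of $e^{-\cL t}-J$. By \eqref{eq:decay} and the identity $(sI+\cL)G(s)=I-J$,
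\begin{equation}\label{eq:G}
\|G(s)\|\le\frac{C\kappa}{1+|s|},\qquad \operatorname{Re}s\ge0 .
\end{equation}
Thus $\Sigma=\Sigma_0+HJF/s$, where $\Sigma_0=HGF$ and $\|\Sigma_0\|_\diamond\le C\kappa\beta$. Nonnegative constants belong to $\cC$, so admissible gains can always achieve the error $\Sigma_0$. It therefore suffices to consider a competitor $\Sigma'=(A',F',H')$ with $\|\Sigma-\Sigma'\|_\diamond\le C\kappa\beta$.

\textit{Step 1: restricting the time scales of $\Sigma'$.} Let $\nu\ge1$ be a power of two, and let $\delta=1/\nu$. Define a damped Yosida transform by
\[
(\cT f)(s)=\frac{\nu}{s+\delta+\nu}\,f(\phi),\qquad \phi=\frac{\nu(s+\delta)}{s+\delta+\nu} .
\]
The map $s\mapsto\phi$ preserves the right half-plane, so $\cT$ is a contraction on $\Hinf$. On impulse responses, $\cT$ is the integral operator with kernel $\nu e^{-\delta t}\sum_j\pi_j(\nu t)\pi_j(\nu t')$. This kernel is nonnegative, and its integral in either variable is at most one. By Schur's test, $\cT$ is also a contraction on $\Htwo$.

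Put $\tilde\Sigma=\cT\Sigma'+HJF\big(\frac1s-\frac1{s+\delta}\big)$. Since $\cT(1/s)=1/(s+\delta)$,
\[
\Sigma-\tilde\Sigma=(\Sigma_0-\cT\Sigma_0)+\cT(\Sigma-\Sigma') .
\]
The resolvent identity gives
\[
G-\cT G=G\Big(\delta I+\frac{s+\delta}{\nu}\cL\Big)\cT G,\qquad \frac{s+\delta}{\nu}\,\cT G=\frac{\phi}{\nu}\,G(\phi) .
\]
By \eqref{eq:G}, it follows that $\|G-\cT G\|\le C\kappa^2/(\nu(1+|s|))$. Choose $\nu$ to be the least power of two above $C_1\kappa^2/\eps$, with $C_1$ a large absolute constant. Then
\begin{equation}\label{eq:step1}
\|\Sigma-\tilde\Sigma\|_\diamond\le\|\Sigma-\Sigma'\|_\diamond+\eps\beta/2 .
\end{equation}

\textit{Step 2: the type of $\cT\Sigma'$.} We have $\cT\Sigma'=H'(sI+\tilde A)^{-1}\tilde F$, where
\[
\tilde A=(\delta+\nu)I-\nu^2(\nu I+A')^{-1},\qquad \tilde F=\nu(\nu I+A')^{-1}F' .
\]
Since $(\nu I+A')^{-1}\ge0$, this realization is positive, and the diagonal entries of $\tilde A$ are at most $2\nu$. The eigenvalues of $\tilde A$ have real parts at least $\delta$.

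Consider a nonzero entry $(i,a)$ of $\cT\Sigma'$, written as $h^\top(sI+\tilde A)^{-1}b$ with $h,b\ge0$. Delete all states that lie on no directed walk from the support of $b$ to that of $h$; the entry does not change. Now $A_1=\tilde A-\frac\delta2I$ is a nonsingular M-matrix, and the vectors $A_1^{-1}b$ and $w=A_1^{-\top}h$ are strictly positive. After a positive diagonal change of coordinates, we may assume that $A_1^{-1}b=\one$.

Let $W=\operatorname{diag}(w)$. Both $WA_1$ and $W\tilde A$ have nonnegative row and column sums. By Lemma~\ref{lem:cycle}, $\tilde A$ is of type $(k,2\nu,2\nu)$ in the norm defined by $W$. Furthermore, $b=A_1\one\le2\nu\one$ and $h=A_1^\top w\le2\nu w$. In this norm we therefore have $\|b\|^2\le2\nu w^\top b$ and $\|h\|_*^2\le2\nu h^\top\one$. Both inner products equal $h^\top A_1^{-1}b=(\cT\Sigma')_{ia}(-\delta/2)$, so
\begin{equation}\label{eq:bh}
\|b\|\,\|h\|_*\le2\nu\,\Sigma'_{ia}(s_1),\qquad s_1=\frac{\nu\delta}{\delta+2\nu}\in[\delta/3,1] .
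\end{equation}
We have $\|\Sigma(s_1)\|_F\le\beta/s_1$, and the spectral norm of $(\Sigma-\Sigma')(s_1)$ is at most $\|\Sigma-\Sigma'\|_\diamond/\sqrt{s_1}$. Since $\Sigma'(s_1)$ has rank at most $k$, it follows that
\begin{equation}\label{eq:frob}
\|\Sigma'(s_1)\|_F\le Ck\kappa\nu\beta .
\end{equation}

\textit{Step 3: transfer to the path.} Let $\eps_0=\eps/(C_2k\kappa\nu^2)$. Take the path with parameters $(2\nu,N,L)$, where
\[
N=\lceil C_0k^2\log(4k\nu^2/\eps_0)\rceil,\qquad L=\log_2(4\nu^2)+2 .
\]
Its length is at most $Ck^2\log(\kappa/\eps)\log(k\kappa/\eps)$. By Theorem~\ref{thm:path} and \eqref{eq:bh}, the impulse response of entry $(i,a)$ of $\cT\Sigma'$ is within $2\nu\eps_0\Sigma'_{ia}(s_1)$, in both $L^1$ and $L^2$, of an element of $\cC$ with limit zero. By \eqref{eq:frob}, the total error in $\|\cdot\|_\diamond$ is at most $\eps\beta/2$ if $C_2$ is a large enough absolute constant.

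Finally, $\delta$ is a rate of the path. Hence the remaining term $(1-e^{-\delta t})h_i^\top Jf_a$ of $\tilde\Sigma$ lies in $\cC$ by Lemma~\ref{lem:cone}. Adding it, we obtain admissible gains with $\|\tilde\Sigma-\hat\Sigma\|_\diamond\le\eps\beta/2$. Together with \eqref{eq:step1}, this proves the theorem.
\end{proof}

\begin{rem}
One may give each path its own leader, with state $\alpha_i^{-1}h_i^\top U\zeta$. This replaces $n_c$ by $q$ in both theorems. In that form the proofs do not use $\cL\one=0$, and they apply to every positive semistable system with a type, including stable ones. Transposition then replaces $q$ by $p$, and the reduced model becomes a flow network with state matrix $-\hat\cL^\top$.
\end{rem}

\subsection{Minimal Number of Vertices}

We now show that \eqref{eq:order} cannot be improved by any positive model. Aldous and Shepp \cite{AS} proved that an absorption time with mean $t$ in a chain with $r$ transient states has variance at least $t^2/r$. The following refinement records which states are responsible for the variance.

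\begin{lem}\label{lem:var}
Let $(A,b,h^\top)$ be a positive semistable system with one input and one output. For $s>0$, let $G=(sI+A)^{-1}$, and suppose that $f(s)=h^\top Gb>0$. Put $o_v=(h^\top G)_v(Gb)_v/f(s)$ for each state $v$. Then
\[
0\le o_v\le G_{vv},\qquad \sum_vo_v=-(\log f)'(s),\qquad \sum_vo_vG_{vv}\le(\log f)''(s) .
\]
\end{lem}
\begin{proof}
The identity follows from $f'=-h^\top G^2b$. The expansion of cofactors along simple paths \cite{MOVW} states that
\[
f=\sum_Xw_Xf_X,\qquad f_X=\frac{\det(sI+A^X)}{\det(sI+A)} .
\]
Here $X$ runs over the simple paths in the digraph of $A$, including single vertices, and $A^X$ is obtained by deleting the states on $X$. The weight $w_X\ge0$ is the product of the moduli of the off-diagonal entries along $X$ and of the entries of $b$ and $h$ at its ends. It depends neither on $s$ nor on the diagonal of $A$.

Let $G^X$ be $(sI+A^X)^{-1}$, padded with zeros. Since $sI+A$ is a nonsingular M-matrix, $f_X>0$ and $0\le G^X\le G$. Let $\mathbb E$ denote the average over $X$ with weights $w_Xf_X/f$. Differentiation with respect to $A_{vv}$ gives
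\[
o_v=-\frac{\partial\log f}{\partial A_{vv}}=\mathbb E\,[G_{vv}-G^X_{vv}]\in[0,G_{vv}] .
\]
Moreover, $(\log f)''$ is the sum of $\mathbb E(\log f_X)''$ and the variance of $(\log f_X)'$. Finally,
\[
(\log f_X)''=\operatorname{tr}G^2-\operatorname{tr}(G^X)^2\ge\sum_v\big(G_{vv}^2-(G^X_{vv})^2\big)\ge\sum_vG_{vv}(G_{vv}-G^X_{vv}) .
\]
Averaging over $X$ completes the proof.
\end{proof}

\begin{thm}\label{thm:lower}
There are absolute constants $c,C_3>0$ such that the following holds. Let $q\ge1$, $K\ge2$, $\kappa\ge K^4$ and $0<\eps\le(q\kappa)^{-C_3}$. There is a weakly connected network $\Sigma$ with $q$ outputs and one LSCC, of type $(K,1,\kappa)$ in the maximum norm, for which every positive semistable system $\Sigma'$ satisfying
\[
\|\Sigma-\Sigma'\|_{\Htwo}\le\eps\beta\qquad\text{or}\qquad\|\Sigma-\Sigma'\|_{\Hinf}\le\eps\beta
\]
has at least $c\,qK^2\log\kappa\,\log(1/\eps)$ states.
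\end{thm}
\begin{proof}
Put
\[
S=\lfloor\log_2(\kappa/K^2)\rfloor\ge\tfrac14\log_2\kappa,\qquad N=\lfloor\tfrac14K^2\log(1/\eps)\rfloor,\qquad \vartheta=1-K^{-2},
\]
and let $\nu_k=2^{-k}$ for $0\le k<S$.

\textit{The network.} There is one leader, which receives no input. For each output $i$ and each $k$ there is a chain of $N$ vertices. Its first vertex receives its own input $u_{ik}$ and an edge of weight $\nu_k$ from the leader. Each later vertex receives weight $\vartheta\nu_k$ from its predecessor and weight $(1-\vartheta)\nu_k$ from the leader. The output $y_i$ is the sum of the last vertices of its $S$ chains. Thus $\beta=qS^{3/2}\le q\kappa$.

Consider a row of $e^{-\cL t}$ belonging to a chain with rate $\nu_k$, and let $\lambda=\nu_k/K^2$. This row has the entries $e^{-\lambda t}\pi_j(\vartheta\nu_kt)$ along the chain, and its remaining mass is at the leader. Its $\ell^1$ distance from the corresponding row of $J$ is at most $2e^{-\lambda t}$, which is at most $2e^{-2}$ for $t=\kappa$. Since $\sum_j|\pi_j'(x)|\le x^{-1/2}$, its time derivative has $\ell^1$ norm at most
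\[
e^{-\lambda t}\big(2\lambda+\sqrt{\nu_k/t}\,\big)\le\frac{2/e+K/\sqrt{2e}}{t}\le\frac Kt .
\]
Hence $\cL$ has the stated type. The transfer function from $u_{ik}$ to $y_i$ is
\[
g_k(s)=(\vartheta\nu_k)^{N-1}(s+\nu_k)^{-N},
\]
and those from $u_{ik}$ to the other outputs vanish.

\textit{Consequences of a small error.} From now on, all functions are evaluated at $s_0=1/(N\kappa)$. Since $\vartheta^N\ge\eps^{1/2}$ and $Ns_0\le\nu_k$,
\[
g_k\ge\eps^{1/2}/e,\qquad \frac{N}{2\nu_k}\le-(\log g_k)'\le\frac N{\nu_k},\qquad 0\le(\log g_k)''\le\frac N{\nu_k^2} .
\]
Let $\Gamma=qN\kappa$ and $\chi=\eps^{2/5}$. If $C_3$ is large, then $\Gamma\le\eps^{-1/100}$ and $N\ge6$. Let $E$ be any entry of $\Sigma'-\Sigma$. Use the Cauchy--Schwarz inequality in the $\Htwo$ case and Cauchy's estimate in the $\Hinf$ case. For $j\le2$ and all $k$, they give
\begin{equation}\label{eq:small}
|E^{(j)}|\le2\eps\beta s_0^{-5/2}\le2\eps\Gamma^4\le\chi g_k .
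\end{equation}
It follows that $E/g_k$ and its first two derivatives are bounded by $C\chi\Gamma^2\le C\eps^{1/3}$. The entry $\hat g_{ik}$ of $\Sigma'$ from $u_{ik}$ to $y_i$ therefore satisfies
\[
\hat g_{ik}\ge g_k/2,\qquad -(\log\hat g_{ik})'\ge\frac N{3\nu_k},\qquad (\log\hat g_{ik})''\le\frac{2N}{\nu_k^2} .
\]

\textit{Counting the states.} Let $\Sigma'=(A',F',H')$ have $r$ states, and let $G=(s_0I+A')^{-1}$. Let $o_v^{ik}$ be the numbers in Lemma~\ref{lem:var} for $\hat g_{ik}$. The states with $\nu_kG_{vv}>12$ contribute at most $N/(6\nu_k)$ to $\sum_vo_v^{ik}$. Hence
\begin{equation}\label{eq:count}
\sum_v\ \sum_{i=1}^q\ \sum_{k:\ \nu_kG_{vv}\le12}\nu_ko_v^{ik}\ \ge\ \frac{qSN}6 .
\end{equation}
Fix $v$ and $i$. Since $o_v^{ik}\le G_{vv}$, the innermost sum is dominated by a geometric series with largest term at most $12$. It is thus at most $24$.

A state cannot serve two outputs. To see this, let $b_{ik}$ be the columns of $F'$ and $\hat h_i^\top$ the rows of $H'$. For $i\ne i'$, exchanging factors gives
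\[
o_v^{ik}o_v^{i'k'}\le\frac{(\hat h_i^\top G^2b_{i'k'})(\hat h_{i'}^\top G^2b_{ik})}{\hat g_{ik}\,\hat g_{i'k'}}\le4\chi^2 .
\]
The last step uses \eqref{eq:small}, because the factors in the numerator are moduli of derivatives of entries of $\Sigma'$ that vanish in $\Sigma$. Consequently, for all $i$ with at most one exception, $o_v^{ik}\le2\chi$ for every $k$. These indices contribute at most $4q\chi\le1$ in total. Each state therefore contributes at most $25$ to \eqref{eq:count}, and $r\ge qSN/150$.
\end{proof}

In this range of parameters, $\log(K\kappa/\eps)\le C\log(1/\eps)$. Theorems~\ref{thm:apriori} and~\ref{thm:lower} thus determine the worst-case order of positive reduced models as $\Theta\big(qK^2\log\kappa\,\log(1/\eps)\big)$.

\subsection{Reduction Algorithm \& Error Computation}

The $\Htwo$ version of Problem~\ref{prob} can be solved with Gramians. Let $R\in\mathbb R^{\ell\times\ell}$ be lower bidiagonal, with $R_{jj}=\mu_j$ and $R_{j+1,j}=-\mu_j$. Let $\mathcal P$ and $\mathcal X_i$ solve
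\begin{equation}\label{eq:gram}
R\mathcal P+\mathcal PR^\top=\mathbf e_1\mathbf e_1^\top,\qquad \cL^\top\mathcal X_i+\mathcal X_iR^\top=(I-J)^\top h_i\mathbf e_1^\top .
\end{equation}
The solutions are unique, since the eigenvalues of $R$ are positive and those of $\cL$ have nonnegative real parts. Let
\[
\mathcal Q=\int_0^\infty(e^{-\cL t}-J)^\top H^\top H(e^{-\cL t}-J)\dd t
\]
be the pseudo observability Gramian of \cite{CS}.

\begin{pro}\label{pro:err}
Let $w_{ia}\in\mathbb R^\ell$ have entries $\alpha_i(\hat F_{ij})_a-h_i^\top Jf_a$, $1\le j\le\ell$. Then
\begin{equation}\label{eq:err}
\|\Sigma-\hat\Sigma\|_{\Htwo}^2=\operatorname{tr}(F^\top\mathcal QF)+\sum_{i,a}\big(w_{ia}^\top\mathcal Pw_{ia}-2f_a^\top\mathcal X_iw_{ia}\big) .
\end{equation}
\end{pro}
\begin{proof}
The vector $\rho=(\rho_1,\dots,\rho_\ell)^\top$ equals $e^{-Rt}\mathbf e_1$, and $\rho_\infty=1-\one^\top\rho$. By \eqref{eq:imp}, the impulse response of the error has entries $h_i^\top(e^{-\cL t}-J)f_a-\rho^\top w_{ia}$. The integrals $\int_0^\infty\rho\rho^\top\dd t$ and $\int_0^\infty(e^{-\cL t}-J)^\top h_i\rho^\top\dd t$ solve \eqref{eq:gram}, as differentiation of the integrands shows. Expanding the squares gives \eqref{eq:err}.
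\end{proof}

\noindent\textbf{Algorithm 1} (positive network reduction).
\begin{enumerate}
\item Compute $U$ and $V$, and choose a path as in Theorem~\ref{thm:apriori} or Theorem~\ref{thm:compete}.
\item Solve \eqref{eq:gram}.
\item For each pair $(i,a)$, minimize $w^\top\mathcal Pw-2f_a^\top\mathcal X_iw$ subject to $w\ge-(h_i^\top Jf_a)\one$.
\item Recover the gains from the minimizers, and form \eqref{eq:red}.
\end{enumerate}

By Proposition~\ref{pro:err}, the algorithm solves Problem~\ref{prob} in $\Htwo$. It therefore attains the $\Htwo$ bound of the theorem used in the first step. Each $\mathcal X_i$ requires $\ell$ linear solves, which involve only $L+1$ distinct matrices $\cL^\top+\mu I$. The quadratic programs are convex and have $\ell$ variables each.

The absolute constants in our proofs are very large and have not been optimized. The algorithm can be run without them, by increasing $N$ and $L$ until the exact error \eqref{eq:err} is acceptable.

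\section{Examples}\label{sec:ex}

Both examples are analytic. No numerical experiments are reported.

\subsection{Comparison with Clustering}

Consider the undirected path graph on $n\ge2$ vertices with unit weights, and let $F=H^\top=[\mathbf e_1\ \ \mathbf e_n]$. Here $K=1$ and $\lambda_2=4\sin^2(\pi/2n)\ge4/n^2$. By Theorem~\ref{thm:apriori}, a positive network with $O(\log n\,\log(n/\eps))$ vertices has $\Htwo$ and $\Hinf$ errors at most $\eps$.

Now take any clustering into $k\le n/2$ cells, with characteristic matrix $\Pi$. The projection of \cite{CS} gives
\[
\Sigma_\Pi(s)=H\Pi\,(s\Pi^\top\Pi+\Pi^\top\cL\Pi)^{-1}\Pi^\top F .
\]
Let $v=(1,-1)^\top$ and $s=1/n^2$. The effective resistance between the ends of the path is $n-1$, so
\[
v^\top\Sigma(s)v\ge\frac{\lambda_2}{\lambda_2+s}(n-1)\ge\tfrac45(n-1) .
\]
On the other hand, $v^\top\Sigma_\Pi(s)v$ is at most an effective resistance in the quotient graph. That graph is connected, has $k$ vertices, and has edge weights at least one. Hence $v^\top\Sigma_\Pi(s)v\le k-1$. The matrix $\Sigma(s)-\Sigma_\Pi(s)$ thus has spectral norm at least $0.15n$, which implies
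\[
\|\Sigma-\Sigma_\Pi\|_{\Hinf}\ge0.15n,\qquad \|\Sigma-\Sigma_\Pi\|_{\Htwo}\ge0.15n\sqrt{2s}>\tfrac15 .
\]
No selection of cells makes this projection accurate with $n/2$ vertices or fewer, whereas $O(\log^2n)$ vertices suffice for \eqref{eq:red} at any fixed accuracy.

\subsection{A Directed Grid}

Take a $d\times d$ torus with $d\ge4$ even and $n=d^2$. Color its squares as a checkerboard, and orient the boundary of each black square cyclically, with unit weights. Every edge is then one-way, and $\cL$ is a sum of Laplacians of directed cycles of length four. Lemma~\ref{lem:cycle} gives $K=2$ in the Euclidean norm.

The symmetric part of $\cL$ is half the Laplacian of the undirected torus. Its spectral gap is at least $8/n$, so we can take $\Lambda=2$ and $\tau=n/8$. For arbitrary $F,H\ge0$, Algorithm~1 returns a positive network with $O(q\log n\,\log(n/\eps))$ vertices and $\Htwo$ error at most $\eps\|H\|_F\|F\|_F$.

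\section{Conclusion}\label{sec:concl}

Positivity and Laplacian structure are compatible with exponentially convergent model reduction. For small errors and $\kappa\ge K^4$, the worst-case number of vertices has been determined up to an absolute constant. A convex program attains it, and the same program competes with the best positive model of any given order at a polynomial cost in order.

The reduced graph is not a quotient of the original one, and it is directed even when the original graph is not. Theorem~\ref{thm:compete} also does not find the optimum at the prescribed order $k$ itself. It remains open whether its factor $k^2$ can be lowered by a tractable method that allows cycles in the reduced graph.

\end{document}
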